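\documentclass[11pt,reqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\Sp{\mathbb S^{N-1}}
\newcommand\e{\varepsilon}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\Om{\Omega}

\title{A short proof of the splitting of Dirichlet eigenvalues\\
in domains with a small hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Dirichlet Laplacian in a bounded domain of $\R^N$, $N\ge2$,
from which a ball $B(P,\e)$ has been removed. Abatangelo, Grossi and Li have
described how an eigenvalue of arbitrary multiplicity splits as $\e\to0$.
We give a short, self-contained proof of their theorem. A single argument yields
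\begin{itemize}
\item the rate and the leading coefficient of every eigenvalue branch;
\item the criterion for a branch to be simple;
\item the limits of the eigenfunctions.
\end{itemize}
It uses only Green's formula and separation of variables near $P$.
We also recover their uniform estimate for the eigenfunctions.
\end{abstract}

\section{Introduction and main results}

Our purpose is to give an elementary proof of the main theorem of \cite{AGL},
which concerns the effect of a small spherical hole on a multiple Dirichlet
eigenvalue.

Let $\Om\subset\R^N$, $N\ge2$, be a smooth bounded domain and let $\la$ be an
eigenvalue of
\begin{equation}\label{limit}
-\Delta u=\la u\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,
\end{equation}
with eigenspace $E(\la)$ of dimension $m\ge1$, say
$\la=\la_\nu(\Om)=\dots=\la_{\nu+m-1}(\Om)$. Given $P\in\Om$, we put
$\Om_\e=\Om\setminus\overline{B(P,\e)}$ and consider
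\begin{equation}\label{pert}
-\Delta u_\e=\la_\e u_\e\ \text{ in }\Om_\e,\qquad
u_\e=0\ \text{ on }\partial\Om_\e.
\end{equation}
The eigenvalues of \eqref{pert} that tend to $\la$ are
$\la_{j,\e}:=\la_{\nu+m-j}(\Om_\e)$, $j=1,\dots,m$. With this numbering
$\la_{1,\e}\ge\dots\ge\la_{m,\e}$. We let $u_{1,\e},\dots,u_{m,\e}$ be any
$L^2$-orthonormal system of corresponding eigenfunctions, extended by zero to
the hole.

We briefly recall the history of the problem. Convergence of the spectrum is due
to Rauch and Taylor \cite{RT}. Expansions at the order of the capacity of the
hole were found by Ozawa \cite{Oz}, Besson \cite{Be}, Courtois \cite{Co} and
Flucher \cite{Fl}; see \cite{BORS} for a recent abstract theory. When an
eigenfunction vanishes at $P$ the shift is smaller. Abatangelo, Felli,
Hillairet and L\'ena \cite{AFHL} measured it, for simple eigenvalues, by the
$u$-capacity. For multiple eigenvalues, Abatangelo, L\'ena and Musolino
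\cite{ALM1,ALM2,ALM3} showed that several rates may coexist, and that they are
governed by the following decomposition.

\begin{defi}\label{dec}
Let $F_k$ be the space of those $u\in E(\la)$ whose derivatives of order less
than $k$ vanish at $P$. Then $F_0=E(\la)$ and, by analyticity, $F_k=\{0\}$ for
large $k$. Let $k_0<\dots<k_p$ be the integers $k$ for which $F_k\ne F_{k+1}$,
and let $E_J$ be the $L^2$-orthogonal complement of $F_{k_J+1}$ in $F_{k_J}$.
We call
\[
E(\la)=E_0\oplus\dots\oplus E_p
\]
the \emph{order decomposition} of $E(\la)$.
\end{defi}

The nonzero functions in $E_J$ vanish at $P$ exactly to order $k_J$. Any
orthogonal decomposition with this property satisfies
$F_{k_J}=E_J\oplus\dots\oplus E_p$, so it coincides with the one above. We split
$\{1,\dots,m\}$ into consecutive blocks $I_0,\dots,I_p$ with $\#I_J=\dim E_J$,
and fix an orthonormal basis $\{u_i\}_{i\in I_J}$ of each $E_J$.

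\subsection{Asymptotics of the eigenvalues and limits of the eigenfunctions}

Set
\[
\rho_k(\e)=\e^{N-2+2k},\qquad c_k=N-2+2k,
\]
except that $\rho_0(\e)=1/|\log\e|$ and $c_0=1$ when $N=2$. For $u,v\in F_k$ let
\[
T_ku(\theta)=\sum_{|\alpha|=k}\frac{D^\alpha u(P)}{\alpha!}\,\theta^\alpha,
\qquad
Q_k(u,v)=c_k\int_{\Sp}T_ku\;T_kv\,d\sigma .
\]
Integrating the monomials over the sphere (see \cite{Fo}) gives
\[
Q_k(u,v)=\sum_{|\alpha|=|\beta|=k}\frac{C_{\alpha\beta}}{\alpha!\,\beta!}\,
D^\alpha u(P)\,D^\beta v(P),
\qquad
C_{\alpha\beta}=2c_k\,
\frac{\prod_{i=1}^N\Gamma\big(\frac{\alpha_i+\beta_i+1}2\big)}
{\Gamma\big(k+\frac N2\big)},
\]
where $C_{\alpha\beta}$ is to be replaced by $0$ if some $\alpha_i+\beta_i$ is
odd. Thus
\[
G_{k_J}(P):=\big(Q_{k_J}(u_i,u_h)\big)_{i,h\in I_J}
\]
is the matrix introduced in \cite{AGL}. Let $\La_j$, $j\in I_J$, be its
eigenvalues in nonincreasing order, repeated according to multiplicity. Let
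$Z_j\subset E_J$ consist of the functions whose coordinate vector lies in the
kernel of $G_{k_J}(P)-\La_j$.

\begin{teo}[{\cite[Theorem 1.7]{AGL}}]\label{main}
For every $J=0,\dots,p$ and $j\in I_J$ the following holds as $\e\to0$.
\begin{enumerate}
\item[(1)] We have $\La_j>0$ and
$\la_{j,\e}=\la+\big(\La_j+o(1)\big)\rho_{k_J}(\e)$.
\item[(2)] The distance in $H^1_0(\Om)$ from $u_{j,\e}$ to $Z_j$ tends to $0$.
Every sequence $\e\to0$ has a subsequence along which
\begin{equation}\label{conv}
u_{j,\e}\to\sum_{i\in I_J}a_{ij}u_i\quad\text{in }H^1_0(\Om),
\end{equation}
where $(a_{ij})_{i\in I_J}$ is a unit eigenvector of $G_{k_J}(P)$ for $\La_j$.
\item[(3)] If $\La_j$ is a simple eigenvalue of $G_{k_J}(P)$, then $\la_{j,\e}$
is simple for small $\e$. For a suitable choice of the sign of $u_{j,\e}$,
\eqref{conv} then holds without passing to a subsequence.
\item[(4)] If $(u_1(P),\dots,u_m(P))\ne0$, then $\la_{1,\e}$ is simple for small
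$\e$, $u_{1,\e}\to u_1$ in $H^1_0(\Om)$ for a suitable choice of sign, and
\[
\la_{1,\e}-\la=\Big(\sum_{i=1}^mu_i^2(P)+o(1)\Big)\cdot
\begin{cases}
(N-2)N\omega_N\,\e^{N-2}&\text{if }N\ge3,\\
2\pi/|\log\e|&\text{if }N=2,
\end{cases}
\]
where $\omega_N$ is the volume of the unit ball.
\end{enumerate}
\end{teo}

\begin{rem}\label{subseq}
Signs and subsequences are left implicit in \cite{AGL}, but they are needed for
arbitrary eigenfunctions. If $\Om$ is a disc centred at $P$ and
$\la=\la_2(\Om)$, one may take $f_\e(r)\cos(\vartheta-1/\e)$ and
$f_\e(r)\sin(\vartheta-1/\e)$ in polar coordinates, and these have no limit.
As a complement, the Appendix shows that some choice of eigenfunctions always
converges.
\end{rem}

Let us compare our proof with the existing ones. In \cite{ALM3}, which treats
planar holes of general shape, the eigenvalue problem is reduced to a matrix
pencil. Its entries are expanded using the capacity asymptotics of \cite{ALM1},
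and its eigenvalues are then separated by a triangular factorization. In
\cite{AGL} the capacitary potentials are expanded pointwise in derivatives of
the Green function. An iteration then bounds the components of $u_{j,\e}$ in the
spaces of lower vanishing order. Both arguments must control the interaction
between different rates.

As in \cite{AGL}, we test \eqref{pert} with solutions of \eqref{limit} and pass
to the limit. Two observations remove the interaction.
\begin{itemize}
\item On every small sphere centred at $P$, a function of $F_k$ is
\emph{exactly} orthogonal to the spherical harmonics of degree less than $k$.
Testing with it discards the low modes of $u_{j,\e}$, which therefore need no
estimate.
\item We first take a limit of $u_{j,\e}$, and only then choose $k$, as the
vanishing order of that limit. No induction on $J$ is needed.
\end{itemize}
The mode-by-mode computation is the classical partial wave expansion around a
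sphere, so the method is specific to spherical holes.

\subsection{Uniform estimates on the eigenfunctions}

For $u\in E(\la)$, the capacitary potential $V_{\e,u}$ of \cite{AFHL} equals $u$
in $\overline{B(P,\e)}$, is harmonic in $\Om_\e$ and vanishes on $\partial\Om$.
The first observation above also shortens the proof of the second main result
of \cite{AGL}.

\begin{teo}[{\cite[Theorem 1.13]{AGL}}]\label{unif}
Let $\la$ be simple, and let $u$ be a normalized eigenfunction with vanishing
order $k$ at $P$. Choose the sign of $u_\e=u_{1,\e}$ so that
$\int_\Om u_\e u\ge0$, and let $0<\delta<\frac12$. Then
$\|u_\e-u+V_{\e,u}\|_{L^\infty(\Om_\e)}=O(\eta_\e)$, where
\[
\eta_\e=\begin{cases}
\rho_0(\e)&\text{if }N\le3,\ k=0,\\
\e^2|\log\e|^{1/2}&\text{if }N=2,\ k=1,\\
\e^{k+N/2}&\text{if }N=2,\ k\ge2\ \text{ or }\ N=3,\ k\ge1,\\
\e^{k+2(1-\delta)}&\text{if }N\ge4.
\end{cases}
\]
\end{teo}

In the second case, the bound stated in \cite{AGL} is the slightly larger
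$\e^2|\log\e|$.

Section \ref{pre} collects classical facts, Section \ref{flux} contains the one
estimate we need, and Section \ref{simpl} deduces Theorem \ref{main} from it.
These three sections do not depend on what follows them. Theorem \ref{unif} is
proved in Section \ref{quant}.

\section{Preliminaries}\label{pre}

From now on $P=0$ and $B_r=B(0,r)$. We fix $R>0$ with
$\overline{B_R}\subset\Om$ and $\la R^2<1$, and we assume $2\e<R$.

\subsection{Spectral stability}

\begin{lemma}\label{stab}
For every $i$ we have $\la_i(\Om_\e)\to\la_i(\Om)$. Every sequence $\e\to0$ has
a subsequence along which $u_{j,\e}\to w_j$ in $H^1_0(\Om)$ for all $j$, where
$w_1,\dots,w_m$ is an orthonormal basis of $E(\la)$.
\end{lemma}

\begin{proof}
Since $N\ge2$, the space $\mathcal D=C_c^\infty(\Om\setminus\{0\})$ is dense in
$H^1_0(\Om)$. Each finite-dimensional subspace of $\mathcal D$ lies in
$H^1_0(\Om_\e)\subset H^1_0(\Om)$ for small $\e$, so the min-max principle gives
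the first claim. Along a subsequence, $u_{j,\e}\to w_j$ weakly in $H^1_0(\Om)$
and strongly in $L^2(\Om)$. The $w_j$ are orthonormal, and testing \eqref{pert}
with $\mathcal D$ shows that $w_j\in E(\la)$. The convergence is strong because
$\int|\nabla u_{j,\e}|^2=\la_{j,\e}\to\la=\int|\nabla w_j|^2$.
\end{proof}

\subsection{Separation of variables}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and
norm of $L^2(\Sp)$. Given a function $v$, let $v^\ell(r)$ be the orthogonal
projection of $\theta\mapsto v(r\theta)$ onto the spherical harmonics of degree
$\ell$. If $-\Delta v=\mu v$ in an annulus centred at $0$, then $f=v^\ell$ solves
\begin{equation}\label{ode}
f''+\frac{N-1}r\,f'+\Big(\mu-\frac{\ell(\ell+N-2)}{r^2}\Big)f=0 .
\end{equation}
One scalar solution of \eqref{ode} is
\begin{equation}\label{psi}
\psi_{\ell,\mu}(r)=r^\ell\sum_{n\ge0}
\frac{(-\mu r^2)^n}{\prod_{i=1}^n2i\,(N+2\ell+2i-2)} .
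\end{equation}
For $0<\mu R^2<1$ and $0<r\le R$ the series is alternating with decreasing
terms. Hence, for every $\ell$,
\begin{equation}\label{bound}
\frac34\le1-\frac{r^2}{4R^2}\le\frac{\psi_{\ell,\mu}(r)}{r^\ell}\le1 .
\end{equation}
Writing $\psi=\psi_{\ell,\mu}$, for every solution $f$ of \eqref{ode} the
Wronskian
\begin{equation}\label{wr}
r^{N-1}(\psi f'-\psi'f)=r^{N-1}\psi^2\,(f/\psi)'
\quad\text{is independent of }r .
\end{equation}

\begin{lemma}\label{modes}
Let $u\in F_k$. For each $\ell$, the quotient
$Y_\ell=u^\ell(r)/\psi_{\ell,\la}(r)$ is independent of $r\in(0,R]$. Moreover
$Y_\ell=0$ for $\ell<k$, and $Y_k=T_ku$.
\end{lemma}

\begin{proof}
As $u$ is smooth at $0$, the Wronskian \eqref{wr} of $f=u^\ell$ tends to $0$
with $r$, so it vanishes. The quotient is therefore constant, and
$Y_\ell=\lim_{r\to0}r^{-\ell}u^\ell(r)$. By Taylor's formula,
$u(r\theta)=r^kT_ku(\theta)+O(r^{k+1})$. The polynomial $T_ku$ is harmonic,
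since its Laplacian is the Taylor term of degree $k-2$ of $-\la u$, which is
zero. The values of $Y_\ell$ for $\ell\le k$ follow.
\end{proof}

\section{An estimate on the boundary of the hole}\label{flux}

\begin{prop}\label{key}
Along a sequence $\e\to0$, let $w_\e$ be Dirichlet eigenfunctions of $\Om_\e$
with eigenvalues $\mu=\mu_\e\to\la$. Suppose that $w_\e\to w$ in $H^1_0(\Om)$,
with $w\in F_k$. Then, for every $u\in F_k$,
\[
(\mu-\la)\int_\Om w_\e u\,dx=\big(Q_k(w,u)+o(1)\big)\rho_k(\e).
\]
\end{prop}

\begin{proof}
By Green's formula and Parseval's identity,
\begin{equation}\label{green}
(\mu-\la)\int_\Om w_\e u\,dx
=\int_{\partial B_\e}u\,\partial_rw_\e\,d\sigma
=\sum_{\ell\ge k}\e^{N-1}\big\langle u^\ell(\e),(w_\e^\ell)'(\e)\big\rangle .
\end{equation}
The terms with $\ell<k$ are absent by Lemma \ref{modes}.

Since $w_\e^\ell(\e)=0$, the Wronskian \eqref{wr} of $f=w_\e^\ell$ equals
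$\e^{N-1}\psi_{\ell,\mu}(\e)(w_\e^\ell)'(\e)$. Dividing \eqref{wr} by
$r^{N-1}\psi_{\ell,\mu}^2$ and integrating from $\e$ to $R$, we get
\begin{equation}\label{kappa}
\e^{N-1}\psi_{\ell,\mu}(\e)(w_\e^\ell)'(\e)
=\kappa_\ell\,\frac{w_\e^\ell(R)}{\psi_{\ell,\mu}(R)},
\qquad
\kappa_\ell:=\Big(\int_\e^R\frac{dr}{r^{N-1}\psi_{\ell,\mu}(r)^2}\Big)^{-1}.
\end{equation}
By \eqref{kappa} and Lemma \ref{modes}, the $\ell$-th term in \eqref{green} is
\[
t_\ell=\kappa_\ell\,\frac{\psi_{\ell,\la}(\e)}{\psi_{\ell,\mu}(\e)}
\Big\langle\frac{u^\ell(R)}{\psi_{\ell,\la}(R)},
\frac{w_\e^\ell(R)}{\psi_{\ell,\mu}(R)}\Big\rangle .
\]
Note that $w_\e(R\,\cdot)\to w(R\,\cdot)$ in $L^2(\Sp)$, by continuity of the
trace.

\emph{The term $\ell=k$.} By \eqref{bound},
$\psi_{k,\la}(\e)/\psi_{k,\mu}(\e)\to1$ and
\[
\frac1{\kappa_k}=\int_\e^Rr^{1-N-2k}\big(1+O(r^2)\big)\,dr
=\frac{1+o(1)}{c_k\,\rho_k(\e)} .
\]
By Lemma \ref{modes}, applied to $u$ and to $w$, the scalar product in $t_k$
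tends to $\langle T_ku,T_kw\rangle$. Hence
$t_k=\big(Q_k(w,u)+o(1)\big)\rho_k(\e)$.

\emph{The terms $\ell>k$.} Restricting the integral in \eqref{kappa} to
$(\e,2\e)$ and using \eqref{bound}, we find
$\kappa_\ell\le2(2\e)^{N-2+2\ell}$. Using \eqref{bound} again,
\[
|t_\ell|\le C\e^{N-2}\Big(\frac{2\e}R\Big)^{2\ell}
\|u^\ell(R)\|\,\|w_\e^\ell(R)\|
\le C'\e^{N+2k}\,\|u^\ell(R)\|\,\|w_\e^\ell(R)\|,
\]
with constants independent of $\ell$ and $\e$. By the Cauchy--Schwarz
inequality, $\sum_{\ell>k}|t_\ell|=O(\e^{N+2k})=o(\rho_k(\e))$.
\end{proof}

\section{The splitting of the eigenvalues}\label{simpl}

\begin{proof}[Proof of Theorem \ref{main}]
Take any sequence $\e\to0$ and pass to a subsequence as in Lemma \ref{stab}.
Fix $j$, and let $k$ be the vanishing order of the limit $w_j$. Proposition
\ref{key} with $u=w_j$ gives
\begin{equation}\label{rate}
\frac{\la_{j,\e}-\la}{\rho_k(\e)}\to L_j:=Q_k(w_j,w_j)>0 .
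\end{equation}
The same proposition with an arbitrary $u\in F_k$ now gives
\begin{equation}\label{eig}
L_j\int_\Om w_ju\,dx=Q_k(w_j,u)\qquad\text{for all }u\in F_k .
\end{equation}
The right-hand side is zero for $u\in F_{k+1}$, so $w_j$ is orthogonal to
$F_{k+1}$. This means that $w_j\in E_J$, where $k_J=k$. Taking $u=u_i$,
$i\in I_J$, in \eqref{eig}, we see that the coordinates of $w_j$ form an
eigenvector of $G_{k_J}(P)$ with eigenvalue $L_j$.

The $w_j$ are a basis of $E(\la)$, so those lying in $E_J$ are a basis of $E_J$.
Their numbers $L_j$ are therefore all the eigenvalues of $G_{k_J}(P)$, with the
right multiplicities. Now $\la_{j,\e}$ is nonincreasing in $j$, and
$\rho_{k'}=o(\rho_k)$ for $k'>k$. By \eqref{rate}, the $w_j$ are thus sorted
first by increasing vanishing order and then by nonincreasing $L_j$.
Consequently
\[
L_j=\La_j\quad\text{and}\quad w_j\in Z_j\qquad\text{for every }j .
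\]
Since the initial sequence was arbitrary, (1) and (2) follow.

Suppose that $\La_j$ is a simple eigenvalue of $G_{k_J}(P)$. For small $\e$,
$\la_{j,\e}$ differs from the other $\la_{i,\e}$ by (1), and from the rest of
the spectrum by Lemma \ref{stab}. Hence it is simple. Moreover $Z_j$ is spanned
by one normalized function $w$. If the signs are chosen so that
$\int_\Om u_{j,\e}w\ge0$, then $w$ is the only possible limit in (2). This
proves (3).

Under the assumption of (4), $F_1$ is the kernel of the nonzero functional
$u\mapsto u(P)$. So $k_0=0$, $E_0$ is spanned by $u_1$, and $u_i(P)=0$ for
$i\ge2$. Then $\La_1=c_0N\omega_N\sum_iu_i^2(P)$, and (4) follows from (1)
and (3).
\end{proof}

\section{Uniform estimates of the eigenfunctions}\label{quant}

Let $u$ be as in Theorem \ref{unif} and write $V=V_{\e,u}$. The next lemma
replaces the pointwise expansions of \cite{AGL}. The rest of the proof follows
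the scheme of that paper.

\begin{lemma}\label{pot}
In $\Om_\e$ we have $|V(x)|\le C\rho_k(\e)|x|^{2-N-k}$, unless $N=2$ and $k=0$.
In that case $|V(x)|\le C\rho_0(\e)\log(R_0/|x|)$, where
$R_0=2\operatorname{diam}\Om$.
\end{lemma}

\begin{proof}
For $N=2$ and $k=0$, compare $\pm V$ with
$\|u\|_\infty\log(R_0/|x|)/\log(R_0/\e)$. In the other cases, let $H$ be
harmonic in $B_\e$ with $H=u$ on $\partial B_\e$. Then $|H|\le C\e^k$, so
$|D^kH|\le C$ in $B_{\e/2}$. By Lemma \ref{modes}, $H$ vanishes at $0$ to order
at least $k$. Hence $|H(y)|\le C|y|^k$ in $B_\e$. The Kelvin transform
\[
h(x)=(\e/|x|)^{N-2}H(\e^2x/|x|^2)
\]
is harmonic for $|x|>\e$, equals $u$ on $\partial B_\e$, and satisfies
$|h(x)|\le C\rho_k(\e)|x|^{2-N-k}$. The maximum principle gives
$|V-h|\le\max_{\partial\Om}|h|\le C\rho_k(\e)$ in $\Om_\e$, and the claim
follows because $\Om$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
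Let $q=2$ if $N\le3$ and $q=N/(2-2\delta)$ if $N\ge4$, so that $q\ge2$ and
$q>N/2$. Integrating the bounds of Lemma \ref{pot}, and using $|V|\le C\e^k$ in
$B_\e$, we obtain
\[
\rho_k(\e)+\|V\|_{L^q(\Om)}=O(\eta_\e).
\]
(In the last two cases of the theorem, $q(N-2+k)>N$ and $\eta_\e=\e^{k+N/q}$.)

The function $\varphi=u-V\in H^1_0(\Om_\e)$ solves $(-\Delta-\la)\varphi=\la V$
in $\Om_\e$. By Lemma \ref{stab}, the eigenvalues of $\Om_\e$ other than
$\la_\e=\la_{1,\e}$ stay at a fixed distance from $\la$. Expanding $\varphi$ in
eigenfunctions, we get
\[
\|\varphi-cu_\e\|_{L^2}\le C\|V\|_{L^2}=O(\eta_\e),
\qquad c=\int_\Om\varphi u_\e .
\]
Since $u$ and $u_\e$ are normalized, $|c|=1+O(\eta_\e)$, and our choice of sign
gives $c=1+O(\eta_\e)$. Hence $\phi=u_\e-\varphi\in H^1_0(\Om_\e)$ satisfies
$\|\phi\|_{L^2}=O(\eta_\e)$ and
\[
(-\Delta-\la_\e)\phi=g:=(\la_\e-\la)\varphi-\la V\quad\text{in }\Om_\e .
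\]
By Theorem \ref{main}, $\|g\|_{L^q}=O(\eta_\e)$. We conclude with the estimate
$\|\phi\|_{L^\infty}\le C(\|\phi\|_{L^2}+\|g\|_{L^q})$ of
\cite[Theorem 8.15]{GT}, whose constant depends only on $N$, $q$ and upper
bounds for $\la_\e$ and $|\Om_\e|$.
\end{proof}

\section{Appendix: a convergent choice of eigenfunctions}

Here we prove the complement announced in Remark \ref{subseq}. It goes beyond
the argument of \cite{AGL} and is not used above. ``Definable'' refers to the
real field enlarged by $\exp$ and by the restrictions of analytic functions to
compact cubes. This structure is o-minimal \cite{DM}. Therefore a definable
family of nonempty sets has a definable selection, and a bounded definable
function on $(0,\e_0)$ has a limit at $0$ \cite[Chapters 3 and 6]{vdD}.

\begin{prop}
The orthonormal eigenfunctions $u_{1,\e},\dots,u_{m,\e}$ can be chosen so that
they converge in $H^1_0(\Om)$ as $\e\to0$.
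\end{prop}

\begin{proof}
\emph{Step 1: a problem in $\Om$.} Let $0<\mu<R^{-2}$. Then $\mu<\la_1(B_R)$, so
the Dirichlet problem for $-\Delta-\mu$ is uniquely solvable in $B_R$ and in
$B_R\setminus\overline{B_\e}$. Hence the functions $w\in H^1_0(\Om_\e)$ solving
$-\Delta w=\mu w$ in this annulus correspond bijectively to the functions
$v\in H^1_0(\Om)$ solving $-\Delta v=\mu v$ in $B_R$, through $v=w$ outside
$B_R$. By \eqref{wr} and \eqref{kappa},
\[
R^{N-1}(w^\ell-v^\ell)'(R^-)=\tau_\ell\,v^\ell(R),\qquad
\tau_\ell:=\kappa_\ell/\psi_{\ell,\mu}(R)^2 .
\]
Integrating by parts in the annulus and in $B_R$, we see that $w$ solves
\eqref{pert} with eigenvalue $\mu$ if and only if
\begin{equation}\label{fixed}
\int_\Om(\nabla v\cdot\nabla\varphi-\mu v\varphi)\,dx
+\sum_{\ell\ge0}\tau_\ell\,\langle v^\ell(R),\varphi^\ell(R)\rangle=0
\quad\text{for all }\varphi\in H^1_0(\Om).
\end{equation}
Note that every solution of \eqref{fixed} satisfies $-\Delta v=\mu v$ in $B_R$.

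\emph{Step 2: analyticity.} Put $\xi=\e/R$, $D=N-2+2\ell$ and
$z=(z_1,z_2,z_3)=(\xi,\,\xi\log\xi,\,-1/\log\xi)$. By \eqref{psi}, the function
$\chi(t)=\psi_{\ell,\mu}(Rt)/(Rt)^\ell$ satisfies $|\chi-1|\le2/3$ for complex
$|t|\le3/2$ and $|\mu|<R^{-2}$. So $\chi(t)^{-2}=\sum_nb_nt^{2n}$, where the
$b_n$ are holomorphic in $\mu$, $b_0=1$ and $|b_n|\le9(4/9)^n$. We have
\[
\tau_\ell=\frac{R^{N-2}}{\chi(1)^2\,S},\qquad
S=\sum_{n\ge0}b_n\int_\xi^1t^{2n-D-1}\,dt .
\]
With the convention $b_{D/2}=0$ for odd $D$, integration gives
\begin{align*}
Dz_1^D\,S&=\sum_{2n\ne D}\frac{D\,b_n}{D-2n}\,(z_1^{2n}-z_1^D)
-D\,b_{D/2}\,z_1^{D-1}z_2&&\text{if }D\ge1,\\
z_3\,S&=1+z_3\sum_{n\ge1}\frac{b_n}{2n}\,(1-z_1^{2n})&&\text{if }D=0 .
\end{align*}
As $|D/(D-2n)|\le1+2n$, the right-hand sides are $1+O(|z|)$ for small complex
$z$, uniformly in $\ell$. Thus all the $\tau_\ell$ extend holomorphically to one
neighbourhood of $(z,\mu)=(0,\la)$ in $\mathbb C^4$, with $|\tau_\ell|\le C|z|$.

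\emph{Step 3: reduction.} Equation \eqref{fixed} now reads $A(z,\mu)v=0$, for an
analytic family of bounded operators on $H^1_0(\Om)$. The operator $A(0,\la)$
vanishes on $E(\la)$ and is invertible on its orthogonal complement. Solving for
the component in that complement, we find that near $(0,\la)$ the solutions are
\[
v=e+K(z,\mu)e,\qquad e\in E(\la),\quad M(z,\mu)e=0 .
\]
Here $K$ and the $m\times m$ matrix $M$ are analytic, and $K(0,\la)=0$.

\emph{Step 4: selection.} For small $\e$, consider the tuples
$(\mu_j,e_j)_{j=1}^m$ in which $\mu_1\ge\dots\ge\mu_m$ lie in a fixed small
interval around $\la$, and the $e_j\in\ker M(z(\e),\mu_j)$ are unit vectors of
$E(\la)$, orthogonal whenever their $\mu_j$ coincide. They form a definable
family of nonempty sets, and necessarily $\mu_j=\la_{j,\e}$. Take a definable
selection. Then $e_j\to e_j^0$ as $\e\to0$, and the corresponding solutions of
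\eqref{fixed} also tend to $e_j^0$.

Let $w_{j,\e}$ be the associated eigenfunctions of $\Om_\e$, normalized in
$L^2$. As in Lemma \ref{stab}, they converge along subsequences to normalized
elements of $E(\la)$. Outside $B_R$ such a limit is a nonnegative multiple of
$e_j^0$, so by analyticity it equals $e_j^0$. Thus $w_{j,\e}\to e_j^0$. Finally,
apply the Gram--Schmidt process in each eigenspace. The $w_{j,\e}$ in one
eigenspace are asymptotically orthonormal, so the limits do not change.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFHL} L. Abatangelo, V. Felli, L. Hillairet, C. L\'ena, Spectral
stability under removal of small capacity sets and applications to
Aharonov--Bohm operators, \emph{J. Spectr. Theory} 9 (2019), 379--427.
\bibitem{AGL} L. Abatangelo, M. Grossi, Y. Li, Qualitative properties of
eigenfunctions in domains with small holes, arXiv:2607.29487 (2026).
\bibitem{ALM1} L. Abatangelo, C. L\'ena, P. Musolino, Ramification of multiple
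eigenvalues for the Dirichlet-Laplacian in perforated domains,
\emph{J. Funct. Anal.} 283 (2022), 109718.
\bibitem{ALM2} L. Abatangelo, C. L\'ena, P. Musolino, Asymptotic behavior of
generalized capacities with applications to eigenvalue perturbations: the higher
dimensional case, \emph{Nonlinear Anal.} 238 (2024), 113391.
\bibitem{ALM3} L. Abatangelo, C. L\'ena, P. Musolino, Corrigendum to
\cite{ALM1}, arXiv:2606.03996 (2026).
\bibitem{Be} G. Besson, Comportement asymptotique des valeurs propres du
laplacien dans un domaine avec un trou, \emph{Bull. Soc. Math. France} 113
(1985), 211--230.
\bibitem{BORS} A. Bisterzo, R. Ognibene, P. Roychowdhury, G. Siclari, On the
stability of eigenvalues of varying bilinear forms in abstract Hilbertian
settings and applications, arXiv:2608.16788 (2026).
\bibitem{Co} G. Courtois, Spectrum of manifolds with holes,
\emph{J. Funct. Anal.} 134 (1995), 194--221.
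\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures},
Cambridge University Press, 1998.
\bibitem{DM} L. van den Dries, C. Miller, On the real exponential field with
restricted analytic functions, \emph{Israel J. Math.} 85 (1994), 19--56.
\bibitem{Fl} M. Flucher, Approximation of Dirichlet eigenvalues on domains with
small holes, \emph{J. Math. Anal. Appl.} 193 (1995), 169--199.
\bibitem{Fo} G. B. Folland, How to integrate a polynomial over a sphere,
\emph{Amer. Math. Monthly} 108 (2001), 446--448.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, Springer, 2001.
\bibitem{Oz} S. Ozawa, Singular variation of domains and eigenvalues of the
Laplacian, \emph{Duke Math. J.} 48 (1981), 767--778.
\bibitem{RT} J. Rauch, M. Taylor, Potential and scattering theory on wildly
perturbed domains, \emph{J. Funct. Anal.} 18 (1975), 27--59.
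\end{thebibliography}
\end{document}
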